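# Complete sets of scalar curvature invariants in three dimensional spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many scalar polynomial curvature invariants are needed to classify three dimensional (3D) Lorentzian spacetimes. We prove that there is a single set of ten invariants such that two metrics which agree on these ten, as functions, agree on all scalar polynomial invariants. No genericity condition or field equation is assumed, and five invariants never suffice. For expanding dust with a cosmological constant, four invariants determine the local isometry class on a dense open set. This class contains the 3D Szekeres spacetimes, for which twelve invariants had been proposed and for which four is the exact minimum. For generic irrotational dust we give explicit invariants of first order. We also show that the Szekeres class has exactly $4k+4$ algebraically independent invariants of order at most $k$, for every $k\ge2$.

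## 1 Introduction

A scalar polynomial curvature invariant (SPI) is a linear combination of complete contractions of products of the Riemann tensor and its covariant derivatives. Its *order* is the largest number of covariant derivatives on a factor. In 3D the Riemann tensor may be replaced by the Ricci tensor. All metrics below are smooth, Lorentzian and three dimensional.

SPIs can be computed without fixing a frame, and Coley, Hervik and Pelavas showed that they characterize spacetimes outside the degenerate Kundt class [1]. Coley, MacDougall and McNutt asked for a smallest set of them in 3D [2]. They counted 18 independent invariants in the generic case, and 228 up to fifth order, which is the highest order that the Cartan–Karlhede algorithm can require [3].

Musoke, McNutt, Coley and Brooks [4] then treated the 3D Szekeres dust solutions of [5]. They found at most twelve algebraically independent Cartan invariants up to second order. They matched these with twelve SPIs, without proving the independence of the last six, and proposed this set as necessary and sufficient for classifying that family.

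Counting independent invariants and counting those needed for classification are different problems. We solve both for the Szekeres class, and treat the second for all 3D spacetimes.

- Ten SPIs form a complete set, in the sense defined below, for **all** 3D spacetimes (Theorem 4.2). At least six are needed (Appendix A).
- Four SPIs classify all expanding dust spacetimes, with or without rotation. Three do not suffice even for the Szekeres class (Theorem 4.3).
- For generic irrotational dust with given $\Lambda$, four explicit SPIs of order at most one determine the metric (Theorem 4.4).
- The Szekeres class has exactly $4k+4$ algebraically independent SPIs of order at most $k$, for $k\ge2$ (Theorem 3.3). In particular, the bound twelve in [4] is attained.

### 1.1 Complete sets of invariants

We call a list $I=(I_1,\dots,I_m)$ of SPIs *complete* for a class of metrics if the following holds for any two metrics $g,g'$ of the class on the same manifold $M$:
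$$I(g)=I(g')\ \text{on } M\quad\Longrightarrow\quad J(g)=J(g')\ \text{on } M\ \text{ for every SPI } J .$$
Our classes are closed under restriction and pull-back. Completeness therefore says that a local diffeomorphism which matches the list matches every SPI. Where the ranks are constant, a diffeomorphism matching the list exists exactly when the $I_a$ satisfy the same functional relations in the two spacetimes.

In general one cannot ask for isometry. Besides the degenerate Kundt examples, the metric $dx^2+a(x)^2dy^2-b(x)^2dz^2$ keeps all its SPIs when $a$ and $b$ are exchanged.

For generic metrics nine SPIs are known to be complete: the three traces of powers of the Ricci tensor, and the six inner products of their gradients. This is the principle of $n$ invariants, applied to metrics by Lychagin and Kotov (see [6]). It requires the traces to be functionally independent, and so it applies to no dust solution.

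We remove genericity by a dimension count on pairs of jets. The idea goes back to Whitney's embedding theorem [7], and finite-dimensional versions occur in parameter identification [8] and for separating invariants [9]. Here the space of geometries is infinite-dimensional, and its symmetric and degenerate parts must be controlled together with the generic part.

### 1.2 The Cartan–Karlhede algorithm in 3D

Regard $T_j=(\mathrm{Ric},\nabla\mathrm{Ric},\dots,\nabla^j\mathrm{Ric})$ as a function on the six-dimensional orthonormal frame bundle, and let $r_j$ be its rank. Over a dense open set the $r_j$ are locally constant, and they increase strictly until they reach their final value. On that set we use two parts of Cartan's theorem [3, 10].

**(C1)** If $r_j$ is final, then $\ker dT_j$ consists of the values of the lifts of local Killing fields.

**(C2)** Suppose $r_{j-1}=r_j$, and two metrics on $M$ have smooth frames in which their components $T_j$ agree. Then near each point there is an isometry between them that fixes the point.

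Where Ric is not a multiple of $g$ we have $r_0\ge2$, so $r_4$ is final. We write $T=T_4$.

### 1.3 Alignment and invariant theory

By the theorems of Weyl and Hilbert, the SPIs of order at most four are the $O(1,2)$-invariant polynomials in $T$, and they form a finitely generated algebra. Throughout, $P=(P_1,\dots,P_s)$ denotes a finite list of SPIs that contains generators of this algebra.

In a null frame $(\ell,e,n)$, with $e$ spacelike, the boost weight of a component is the number of arguments $\ell$ minus the number of arguments $n$. We call $T$ *aligned* if, for some null $\ell$, all its components of positive boost weight vanish. This is a closed condition.

We use the following results on real reductive groups [11, 12], which Hervik applied to curvature in [13]. If the orbit of $T$ is not closed, then $T$ has a limit under some one-parameter group of boosts, and hence is aligned. Moreover, the invariant polynomials take given values on only finitely many closed orbits.

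## 2 3D spacetimes of each rank

Let $d_r(k)=\binom{k+r}{r}$ be the number of Taylor coefficients of order at most $k$ in $r$ variables. A *family of type $(r,c)$* is a set of germs of immersions $Q:(\mathbb R^r,0)\to\mathbb R^s$ whose $k$-jets at $0$ depend rationally on at most $(c+o(1))\,d_r(k)$ real parameters, as $k\to\infty$. For $r=0$ this means a set of points depending rationally on at most $c$ parameters.

If $P:M\to\mathbb R^s$ has constant rank $r$ near $p$, a *slice* at $p$ is a germ $\sigma:(\mathbb R^r,0)\to(M,p)$ for which $P\circ\sigma$ is an immersion.

Suppose $r\ge1$ and a normal form expresses the metric through $c$ functions of the $r$ slice variables, together with finitely many constants and functions of fewer variables. Then the germs $P\circ\sigma$ form a family of type $(r,c)$. Indeed, their $k$-jets are rational in the Taylor coefficients of order at most $k+k_0$, where $k_0$ depends only on $P$.

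**Lemma 2.1.** *There are finitely many families, of types $(3,3)$, $(2,3)$, $(1,3)$ and $(0,4)$, with the following property. Every spacetime has a dense open set on which $P$ has locally constant rank, and each point of this set has a slice $\sigma$ with $P\circ\sigma$ in one of the families.*

The non-aligned set and the interior of the aligned set have dense union. We prove the lemma on each in turn, passing to dense open subsets as needed.

### 2.1 The non-aligned case

We first show that the level sets of $P$ are locally the orbits of the Killing fields. For the Riemannian analogue see [14].

Killing fields annihilate $P$. Conversely, along a curve in a level set, $T$ stays in a finite union of disjoint closed orbits, and hence in one orbit. The curve therefore lifts to a curve of frames on which $T$ is constant. Constant curvature is aligned, so $r_4$ is final on a dense open set. By (C1), the tangent of the curve is the value of a Killing field.

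Thus the Killing orbits have dimension $3-r$. A tensor fixed by boosts or by null rotations is aligned, so the isotropy algebra is $0$ or $\mathfrak{so}(2)$.

*Rank 3.* Gaussian coordinates give
$$g=\pm d\tau^2+h_{AB}(\tau,y^1,y^2)\,dy^Ady^B, \tag{1}$$
with three functions of three variables.

*Rank 2.* Let $\xi$ be a Killing field with $\xi(p)\ne0$. The plane $\xi(p)^\perp$ contains a non-null vector, even when $\xi$ is null. So there is a non-null $\xi$-invariant surface through $p$. Gaussian coordinates based on it give (1) with $\xi=\partial/\partial y^2$. This leaves three functions of two variables.

*Rank 1.* If the isotropy is trivial, one of the two 2D Lie algebras acts freely. Take a non-null geodesic through $p$ transverse to the orbit, and translate it by the local group. In terms of invariant forms $\omega^A$ on the group,
$$g=\pm d\tau^2+2a_A\,\omega^Ad\tau+h_{AB}(\tau)\,\omega^A\omega^B. \tag{2}$$
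The $a_A$ are constant, because they are the Killing momenta of the geodesic. This leaves three functions of one variable, and it allows null orbits.

If the isotropy is $\mathfrak{so}(2)$, the orbits are spacelike surfaces of constant curvature. Then
$$g=-d\tau^2+a(\tau)^2h_0, \tag{3}$$
where $h_0$ has curvature $0$ or $\pm1$.

*Rank 0.* If the isotropy is trivial, there is an orthonormal frame with constant structure functions
$$c^a{}_{bc}=\epsilon_{bcd}\,n^{ad}+\delta^a_ba_c-\delta^a_ca_b,\qquad n^{ab}=n^{ba},\qquad n^{ab}a_b=0,$$
and $P$ is polynomial in them. If $a=0$, Lorentz invariance makes $P$ a polynomial in $\operatorname{tr}n$, $\operatorname{tr}n^2$ and $\operatorname{tr}n^3$. If $a\neq0$, a Lorentz transformation puts $a$ in a timelike, spacelike or null normal form with at most one parameter. The constraint leaves three parameters in $n$, so there are at most four in all.

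If the isotropy is $\mathfrak{so}(2)$, its axis is an invariant unit timelike field $u$. Then Ric is a constant combination of $g$ and $u\otimes u$, while $\nabla u$ is a constant combination of the metric and the area form of $u^\perp$. Hence $P$ is polynomial in four constants.

### 2.2 The aligned case

Metrics of constant curvature give a family of type $(0,1)$. Otherwise we may assume that Ric is not a multiple of $g$. Its restriction to the null cone is then a nonzero binary quartic. On a dense open set the roots are smooth and have locally constant multiplicities. Every aligned direction is a root, so after a further restriction one smooth root $\ell$ is aligned throughout. Let $\nu\le4$ be its multiplicity.

We check that $\ell$ is a Kundt direction. Let $X\perp\ell$ at $p$, and let $\ell_0$ be the parallel transport of $\ell(p)$ along the geodesic with initial velocity $X$. Since $X$ is a combination of $\ell$ and $e$, alignment gives
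$$\frac{d^j}{d\tau^j}\Big|_{0}\mathrm{Ric}(\ell_0,\ell_0)=(\nabla^j\mathrm{Ric})(\ell,\ell;X,\dots,X)=0,\qquad 0\le j\le4 .$$
In a parallel frame, let $z(\tau)$ be the coordinate of the root $\ell$ on the circle of null directions, with $z(0)=0$. Then $\mathrm{Ric}(\ell_0,\ell_0)$ is $z(\tau)^\nu$ times a nonvanishing function. As $\nu\le4$, we must have $z'(0)=0$. Thus $\nabla_X\ell$ is parallel to $\ell$ for every $X\perp\ell$.

The metric therefore has the Kundt form
$$g=2\,dw\,(dv+\Phi\,dw+W\,dx)+dx^2 .$$
Alignment of Ric and $\nabla\mathrm{Ric}$ with $\partial_v$ gives $W_{vv}=0$ and $\Phi_{vvv}=0$ [15]. So $g$ is degenerate Kundt:
$$\Phi=v^2\Phi_2+v\Phi_1+\Phi_0,\qquad W=vW_1+W_0,$$
with coefficients depending on $(w,x)$.

The SPIs involve only $\Phi_2$ and $W_1$ [16]. To obtain the precise form we need, substitute $(w,v)\mapsto(w_0+\varepsilon w,\ v/\varepsilon)$ and let $\varepsilon\to0$. The metrics converge smoothly to
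$$g_0=2\,dw\,\big(dv+v^2\Phi_2(w_0,x)\,dw+vW_1(w_0,x)\,dx\big)+dx^2 .$$
Each SPI of $g$ at $(w_0,v,x)$ therefore equals that of $g_0$ at $(0,0,x)$. So $P$ is a fixed polynomial in $\Phi_2$, $W_1$ and their $x$-derivatives, and $r\le2$.

If $r=2$, a surface $v=\text{const}$ is a slice, and two functions of two variables occur. If $r=1$ and $P_x\ne0$, an $x$-line is a slice, and two functions of one variable occur.

It remains to treat $P_x\equiv0$. The Einstein tensor has eigenvalues $\lambda_1,\lambda_2,\lambda_2$, where
$$\lambda_1=\tfrac14W_1^2-2\Phi_2,\qquad \lambda_2=\tfrac14W_1^2-\tfrac12\partial_xW_1 .$$
They are independent of $x$, because $P$ determines the characteristic polynomial. These two equations then express $\Phi_2$, and all $x$-derivatives of $\Phi_2$ and $W_1$, as polynomials in $(\lambda_1,\lambda_2,W_1)$. So $P$ is a polynomial in these three quantities. They are three functions along a $w$-line if $r=1$, and three numbers if $r=0$. This proves Lemma 2.1. ∎

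## 3 3D dust and Szekeres spacetimes

### 3.1 Expanding dust

A dust spacetime satisfies $G_{ab}+\Lambda g_{ab}=\rho\,u_au_b$, with $u$ unit timelike and $\rho$ nowhere zero. The constant $\Lambda$ is not fixed in advance unless we say so. Put $h_{ab}=g_{ab}+u_au_b$, and let $S_{ab}$ be the trace-free Ricci tensor. Then
$$R_{ab}=\rho h_{ab}+2\Lambda g_{ab},\qquad R=2\rho+6\Lambda,\qquad S_{ab}=\rho\,(u_au_b+\tfrac13g_{ab}),$$
$$\operatorname{tr}S^2=\tfrac23\rho^2,\qquad \operatorname{tr}S^3=-\tfrac29\rho^3,\qquad U_{ab}:=\tfrac12(\operatorname{tr}S^2)g_{ab}-3S_{ac}S^c{}_b=\rho^2u_au_b. \tag{4}$$
The flow is geodesic. With $B=\nabla u$ and $\theta=\operatorname{tr}B$,
$$u\rho=-\theta\rho,\qquad \nabla_uB+B^2=\Lambda h. \tag{5}$$
We call the dust *expanding* if $\theta\ne0$ on a dense set. Either sign is allowed.

**Lemma 3.1.** *For expanding dust, Lemma 2.1 holds with families of types $(3,0)$, $(2,0)$ and $(1,0)$.*

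*Proof.* Since $\mathrm{Ric}(\ell,\ell)\ne0$ for every null $\ell$, Section 2.1 applies. Where $u\rho\ne0$ we have $r\ge1$, and $u$ is not tangent to the Killing orbits. Killing fields commute with $u$.

Take a frame $(u,Z_1,Z_2)$ with $[u,Z_i]=0$. The functions $g(u,Z_i)$ are constant along $u$. The projections of the $Z_i$ to $u^\perp$ satisfy the Jacobi equation $X''=\Lambda X$, so $h_{ij}=h(Z_i,Z_j)$ satisfies $u^3h_{ij}=4\Lambda\,uh_{ij}$. The metric is thus determined by $\Lambda$ and the values of
$$g(u,Z_i),\qquad h_{ij},\qquad uh_{ij},\qquad u^2h_{ij}$$
on a transverse surface.

For $r=3$, comoving coordinates make these functions of two variables. For $r=2$, choose the coordinates so that $Z_2$ is a Killing field; they are then functions of one variable. For $r=1$, use (2) with $\partial_\tau=u$, where they are constants, or (3), where $a''=\Lambda a$. ∎

**Lemma 3.2.** *If two dust metrics have the same SPIs of order at most $k$ at a point, then they have orthonormal frames $(\pm u,e_1,e_2)$ there in which their components $T_k$ agree.*

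*Proof.* Such frames differ by the compact group $O(1)\times O(2)$. Its invariant polynomials are contractions with $u\otimes u$ and $h$. By (4), they are SPIs divided by powers of $\operatorname{tr}S^2$. The invariant polynomials of a compact group separate its orbits. ∎

### 3.2 The Szekeres frame and its connection coefficients

The Szekeres spacetimes [4, 5] are the dust solutions
$$g=-dt^2+a^2dx^2+b^2dy^2,\qquad a=\frac{Y(t,y)}{E(x,y)},\qquad b=\frac{E\,a_y}{H(y)},$$
where
$$Y_{tt}=\Lambda Y,\qquad (Y_t/Y)_y\ne0,\qquad E=E_2(y)x^2+2E_1(y)x+E_0(y).$$
Multiplying $Y,E,H$ by a common function of $y$ does not change $g$. The choice $Y(0,y)=1$ gives the normalization of [4].

Use the frame $u=\partial_t$, $e_1=a^{-1}\partial_x$, $e_2=b^{-1}\partial_y$. Its connection coefficients are
$$\theta_1=\frac{a_t}{a},\qquad\theta_2=\frac{b_t}{b},\qquad\kappa_1=\frac{a_y}{ab}=\frac HY,\qquad\kappa_2=\frac{b_x}{ab},$$
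and its commutators are
$$[u,e_i]=-\theta_ie_i,\qquad[e_1,e_2]=\kappa_1e_1-\kappa_2e_2. \tag{6}$$

Define
$$D=E_0E_2-E_1^2,\qquad N=Y_t^2-\Lambda Y^2,\qquad\mu=4D-H^2+N,\qquad\alpha=\mu/Y^2 .$$
The first three depend only on $y$. Using $2EE_{xx}-E_x^2=4D$, the Gauss curvature of the surfaces $t=\text{const}$ is
$$K=-e_1\kappa_2-e_2\kappa_1-\kappa_1^2-\kappa_2^2=\frac{\big((4D-H^2)/E^2\big)_y}{(a^2)_y}.$$
Hence $\rho=K+\theta_1\theta_2-\Lambda=(\alpha a^2)_y/(a^2)_y$. Since $a_y/b$ and $b_x/a$ are independent of $t$, differentiation gives
$$\begin{aligned}
&u\theta_i=\Lambda-\theta_i^2,\qquad u\kappa_i=-\theta_i\kappa_i,\qquad u\rho=-\theta\rho,\qquad u\alpha=-2\theta_1\alpha,\\
&e_1\theta_1=e_1\kappa_1=e_1\alpha=0,\qquad e_1\theta_2=(\theta_1-\theta_2)\kappa_2,\qquad e_1\rho=(\alpha-\rho)\kappa_2,\\
&e_1\kappa_2=\theta_1\theta_2-\Lambda-\rho-\kappa_1^2-\kappa_2^2-e_2\kappa_1,\\
&e_2\theta_1=(\theta_2-\theta_1)\kappa_1,\qquad e_2\alpha=2(\rho-\alpha)\kappa_1 .
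\end{aligned} \tag{7}$$

As $e_2\theta_1\ne0$, we have $\theta_1\ne\theta_2$. Every Szekeres spacetime is expanding, since $\theta\equiv0$ on an open set would give $\theta_1^2=\Lambda$ there.

If $\kappa_2\ne0$ and $(\mu/N)_y\ne0$, then $\rho,\theta_1,\theta_2$ are functionally independent on a dense open set. To see this, use the last line of (7) to write $\rho=\alpha+\beta(\theta_2-\theta_1)$ with $\beta=\beta(t,y)$. Since $\partial_x\theta_2\neq0$, dependence on an open set would force
$$d\theta_1\wedge\big(d\alpha+(\theta_2-\theta_1)d\beta\big)=0,$$
and hence $d\theta_1\wedge d\alpha=0$. But $\alpha=(\mu/N)(\theta_1^2-\Lambda)$, so
$$d\theta_1\wedge d\alpha=-(\theta_1^2-\Lambda)^2(\mu/N)_y\,dt\wedge dy\neq0 .$$
We call these Szekeres spacetimes *generic*.

### 3.3 Algebraically independent invariants at each order

SPIs are algebraically independent on a class if no nonzero polynomial in them vanishes on every member of the class.

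**Theorem 3.3.** *For every $k\ge2$, the maximal number of SPIs of order at most $k$ that are algebraically independent on the Szekeres class is $4k+4$.*

*Proof.* Consider the list of $4k+4$ quantities
$$\mathcal L_k:\qquad\Lambda,\ \alpha,\ \theta_1;\qquad e_2^j\rho\ \ (0\le j\le k);\qquad e_2^j\theta_2,\ e_2^j\kappa_1,\ e_2^j\kappa_2\ \ (0\le j<k).$$

*Upper bound.* Each of $u,e_1,e_2$ maps $\mathbb R[\mathcal L_k]$ into $\mathbb R[\mathcal L_{k+1}]$. For $e_2$, and for the undifferentiated members of the list, this follows from (7). For the other members it follows by induction from (6). The connection coefficients lie in $\mathcal L_1$. So the components $T_k$, and hence the SPIs of order at most $k$, are polynomials in $\mathcal L_k$.

*The values of $\mathcal L_k$ are free.* Prescribe functions $\rho,\theta_2,\kappa_1,\kappa_2$ of $y$ and numbers $\Lambda,\alpha(0),\theta_1(0)$, subject only to $\rho\kappa_1(\theta_2-\theta_1)\ne0$ at $y=0$. Solve the last line of (7), with $e_2=d/dy$, for $\theta_1$ and $\alpha$. Solve $Y_0'=\kappa_1Y_0$ with $Y_0(0)=1$, and set
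$$Y(0,y)=Y_0,\quad Y_t(0,y)=\theta_1Y_0,\quad H=\kappa_1Y_0,\quad E_0=1,\quad E_1'=-\tfrac12\kappa_2H .$$
Choose $E_2$ so that $\mu=\alpha Y_0^2$. On the line $t=x=0$, the resulting metric has $b=1$ and reproduces the prescribed data.

*Lower bound.* Assume also that $\kappa_2(\rho-\alpha)\ne0$. The components $T_k$ then determine $\mathcal L_k$ rationally, as follows.

- At zeroth order we obtain $\rho$ and $\Lambda$.
- At first order we obtain $\theta_1,\theta_2,e_1\rho,e_2\rho$.
- At second order, $\nabla B$ gives $e_2\theta_1$, $e_1\theta_2$ and $e_2\theta_2$. By (7) we obtain $\kappa_1$, $\kappa_2$ and then $\alpha$. The Hessian of $\rho$ gives $e_2^2\rho$, $e_1^2\rho$ and $e_2e_1\rho$. By (7), the last two give $e_2\kappa_1$ and $e_2\kappa_2$.
- All connection coefficients are now known, so each further application of $e_2$ costs one order.

By Lemma 3.2, the SPIs determine $T_k$ up to the finitely many choices of an eigenframe of $B$. The polynomial map from $\mathcal L_k$ to generators of the SPIs of order at most $k$ thus has finite fibres on an open subset of $\mathbb R^{4k+4}$. Its rank is therefore $4k+4$ somewhere. ∎

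## 4 Scalar polynomial invariants

### 4.1 Shortening a list of invariants

**Lemma 4.1.** *Suppose that the conclusion of Lemma 2.1 holds for a class of metrics, with finitely many families whose types $(r,c)$ all satisfy $r+2c<m$. Take $k$ sufficiently large. Then every polynomial map $f:\mathbb R^s\to\mathbb R^m$ of degree at most $2k+1$, outside a proper algebraic subset, has the property*
$$f(P(g))=f(P(g'))\ \text{on }M\quad\Longrightarrow\quad P(g)=P(g')\ \text{on }M$$
*for all $g,g'$ in the class.*

*Proof.* Let $\mathcal V$ be the vector space of these polynomial maps. Fix two families, of types $(r,c)$ and $(r',c')$ with $r'\le r$. Consider the $k$-jets of triples $(Q,Q',\varphi)$, where $Q$ and $Q'$ belong to the two families, $Q(0)\ne Q'(0)$, and $\varphi:(\mathbb R^r,0)\to(\mathbb R^{r'},0)$ is arbitrary.

These jets lie in a semialgebraic set $\mathcal Z$ on which $Q$ is immersive and $Q(0)\ne Q'(0)$, and
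$$\dim\mathcal Z\le\begin{cases}(c+c'+r+o(1))\,d_r(k),&r'=r,\\ (c+r'+o(1))\,d_r(k),&r'<r.\end{cases}$$
For large $k$ we therefore have $\dim\mathcal Z<m\,d_r(k)$, for all pairs of families at once.

For a fixed point of $\mathcal Z$, the equation
$$j^k_0(f\circ Q)=j^k_0(f\circ Q'\circ\varphi) \tag{8}$$
is linear in $f$. We claim that it has rank $m\,d_r(k)$. Take an affine function $L$ that vanishes at $Q'(0)$ but not at $Q(0)$. The maps $L^{k+1}f_0$, with $\deg f_0\le k$, have zero $k$-jet at $Q'(0)$ and arbitrary $k$-jet at $Q(0)$. Since $Q$ is an immersion, they make the left side of (8) arbitrary and the right side zero. This proves the claim.

The solutions of (8) in $\mathcal Z\times\mathcal V$ thus form a semialgebraic set of dimension at most
$$\dim\mathcal Z+\dim\mathcal V-m\,d_r(k)<\dim\mathcal V .$$
Its projection lies in a proper algebraic subset of $\mathcal V$. Choose $f$ outside the union of these subsets over all pairs of families.

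Now suppose that $f(P(g))=f(P(g'))$ on $M$, but $P(g)\ne P(g')$ somewhere. The set where they differ is open, so it contains a point $p$ that lies in the dense open sets of both metrics. Let $\sigma,\sigma'$ be the slices at $p$, and put $Q=P(g)\circ\sigma$ and $Q'=P(g')\circ\sigma'$. Exchanging the metrics if necessary, assume $r'\le r$.

By the constant rank theorem, $P(g')=Q'\circ\pi'$ near $p$, for a submersion $\pi'$ with $\pi'(p)=0$. With $\varphi=\pi'\circ\sigma$ we obtain $f\circ Q=f\circ Q'\circ\varphi$ and $Q(0)\ne Q'(0)$. This contradicts the choice of $f$. ∎

Only $f$ is generic in this lemma. Once chosen, it works for every pair of metrics in the class.

### 4.2 Ten invariants for all spacetimes

**Theorem 4.2.** *There is a list $I=(I_1,\dots,I_{10})$ of SPIs that is complete for the class of all 3D Lorentzian metrics. Moreover, suppose that no open subset of $(M,g)$ is degenerate Kundt or carries a nonzero Killing field. Then $g$ is the only Lorentzian metric on $M$ with the invariants $I(g)$.*

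*Proof.* We first find a finite complete list. In coordinates, each difference $J(g)-J(g')$ becomes a differential polynomial in the twelve metric components after multiplication by a power of $\det g\,\det g'$.

The Ritt–Raudenbush basis theorem [17] states that any set of such polynomials has a finite subset whose differential ideal contains a power of every member. So there are finitely many SPIs whose agreement on an open set forces the agreement of all SPIs there. Include them in $P$.

For the four types in Lemma 2.1, the numbers $r+2c$ are $9,8,7,8$. Lemma 4.1 with $m=10$ now gives a complete list $I=f\circ P$.

Under the additional hypothesis, Section 2 shows that $P(g)$ has rank 3 on a dense open set. Near a point of that set, three of the $P_a$ are coordinates. The components $g^{-1}(dP_a,dP_b)$ of the inverse metric in these coordinates are themselves SPIs. Hence $I(g')=I(g)$ gives $g'=g$ on a dense set, and so everywhere. ∎

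The basis theorem gives no bound on the order. One may instead let $P$ consist of generators of the SPIs of order at most five. The ten invariants then have order at most five and determine all SPIs of that order. The uniqueness statement still holds, because Section 2.1 provides three coordinates of order at most four.

### 4.3 Four invariants for expanding dust

**Theorem 4.3.** *There are four SPIs of order at most four, independent of $\Lambda$, that form a complete list for expanding dust. If they agree for two such metrics on $M$, then near each point of a dense open set there is an isometry between the metrics that fixes the point. No three SPIs, of any order, are complete for the Szekeres class, even for fixed $\Lambda$.*

*Proof.* Let $P$ consist of generators of the SPIs of order at most four. In Lemma 3.1 we have $r+2c\le3$. So Lemma 4.1 gives four SPIs whose agreement implies $P(g)=P(g')$.

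By Lemma 3.2, the two metrics then have frames at each point with equal components $T_4$. These frames can be chosen smoothly on a dense open set. Indeed, unless rotations fix $T_4$, we can fix the rotation by making one nonzero component of nonzero spin weight real and positive. Finitely many smooth choices remain. The closed sets on which each choice gives agreement cover the region, so their interiors have dense union.

Where $d\rho\ne0$ we have $r_0=3$, and hence $r_3=r_4$. Now (C2) gives the isometries. They fix their base points, so all SPIs agree on a dense set, and therefore everywhere.

For the lower bound, let $I$ be three SPIs of order at most $j$. Take a generic Szekeres metric $g$, on a region where $\rho$, $\theta^2$ and $\theta_1^2+\theta_2^2$ are coordinates. These three functions are determined by SPIs, by Lemma 3.2.

Suppose first that $I(g)$ has rank at most two throughout. On some open set there is a nonvanishing vector field tangent to its level sets. Pulling $g$ back by the flow preserves $I$ but changes the three coordinates. So $I$ is not complete.

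Otherwise $I(g)$ has rank three at some point $p$. Fix $k\ge j+2$. By the proof of Theorem 3.3, there is a Szekeres metric $g'$ with a point $p'$ at which $e_2^k\rho$ is as large as we please, while the other members of $\mathcal L_k$ have the same values as at $p$. The values and first frame derivatives of $I$ are unchanged. Hence
$$\phi=I(g')^{-1}\circ I(g)$$
is a local diffeomorphism taking $p$ to $p'$, and $I(\phi^*g')=I(g)$.

By (4), $\rho^{2k}$ times the sum of the squared frame components of $\nabla^kR$ is an SPI. For large $e_2^k\rho$ its values at $p$ and $p'$ differ. So again $I$ is not complete. ∎

### 4.4 Explicit invariants at 0th and 1st order

Define $C_{cd}=S_{ab;c}S^{ab}{}_{;d}-\tfrac16R_{;c}R_{;d}$ and
$$J_1=\operatorname{tr}S^3,\qquad J_2=U^{ab}R_{;a}R_{;b},\qquad J_3=C^a{}_a,\qquad J_4=C^{ab}C_b{}^{c}R_{;a}R_{;c}.$$
For irrotational dust, $B$ is symmetric, with eigenvalues $\theta_1,\theta_2$ and unit eigenvectors $e_1,e_2$ in $u^\perp$. Differentiating $S_{ab}=\rho(u_au_b+\frac13g_{ab})$ gives $C=-2\rho^2B^2$. Therefore
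$$J_1=-\tfrac29\rho^3,\qquad J_2=4\rho^4\theta^2,\qquad J_3=-2\rho^2(\theta_1^2+\theta_2^2),$$
$$J_4=16\rho^4\big(\theta_1^4(e_1\rho)^2+\theta_2^4(e_2\rho)^2\big).$$

**Theorem 4.4.** *Let $g$ and $\tilde g$ be irrotational dust metrics on $M$ with the same $\Lambda$ and the same $J_1,\dots,J_4$. If $dJ_1\wedge dJ_2\wedge dJ_3\ne0$ on a dense set, then $g=\tilde g$.*

The independence hypothesis holds for the generic Szekeres spacetimes of Section 3.2. If $\Lambda$ is not given, it is determined by adding $R$ to the list.

*Proof.* By continuity it suffices to work locally on a dense open set. We may assume that $\rho,\theta_1,\theta_2$ are coordinates, and that $\theta$, $\theta_2$, $\theta_1-\theta_2$ and $\theta_1^2-\Lambda$ do not vanish.

After choosing the sign of $\tilde u$ and the labelling of the eigenvalues, equality of $J_1,J_2,J_3$ gives $\tilde\rho=\rho$ and $\tilde\theta_i=\theta_i$. By (5), $u$ and $\tilde u$ act identically on these coordinates. Hence $\tilde u=u$.

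Choose nonvanishing functions $a,b$ with $ua=\theta_1a$ and $ub=\theta_2b$. Along each worldline they are independent solutions of $X''=\Lambda X$. By (5) the eigenframes are parallel along $u$, so $[u,e_i]=-\theta_ie_i$, and likewise for $\tilde e_i$. Thus the four fields
$$Z_1=ae_1,\qquad Z_2=be_2,\qquad\tilde Z_1=a\tilde e_1,\qquad\tilde Z_2=b\tilde e_2$$
commute with $u$.

Along each worldline $V=1/\rho$ is a constant multiple of $ab$, so $u^3V=4\Lambda\,uV$. The functions $q_i=Z_iV$ and $\tilde q_i=\tilde Z_iV$ satisfy the same equation. On a fixed worldline they are therefore quadratic forms in $(a,b)$ with constant coefficients. Similarly, $ua$ and $ub$ are linear forms in $(a,b)$.

Equality of $J_4$ now reads
$$(ua)^4\,b^6\,(q_1^2-\tilde q_1^2)=-(ub)^4\,a^6\,(q_2^2-\tilde q_2^2).$$
Since $b/a$ is not constant on the worldline, this is an identity of binary forms. The form $ua$ is not a multiple of $a$, because $u\theta_1=\Lambda-\theta_1^2\ne0$. Hence $a^6$ divides the quartic $q_1^2-\tilde q_1^2$, which must vanish. It follows that $q_2^2=\tilde q_2^2$ as well.

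Locally on a dense open set, we can choose the signs of the $\tilde e_i$ so that $q_i=\tilde q_i$. Then $Z_i-\tilde Z_i$ commutes with $u$ and annihilates $V$. It therefore annihilates
$$V,\qquad uV=\theta V,\qquad u^2V=2(\Lambda+\theta_1\theta_2)V .$$
These three functions are coordinates, so $Z_i=\tilde Z_i$. The two metrics have a common orthonormal frame, and hence are equal. ∎

The order in this theorem cannot be lowered, since the zeroth order SPIs of dust depend only on $\rho$ and $\Lambda$.

## 5 Conclusions

A fixed set of ten scalar polynomial curvature invariants, together with the functional relations among them, carries all the information contained in the scalar polynomial invariants of any 3D spacetime. This includes every algebraic type, every isometry group and the degenerate Kundt metrics.

For the 3D Szekeres spacetimes we have two exact counts. There are $4k+4$ algebraically independent invariants up to order $k\ge2$, which gives twelve at second order. The number needed for classification is four, and the same four invariants serve for all expanding dust.

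The lists in Theorems 4.2 and 4.3 are generic polynomial combinations and are not given in closed form. Theorem 4.4 is explicit, but covers only generic irrotational dust. The least size of a complete list for all 3D spacetimes lies between six and ten, and we have not determined it.

## Appendix A. Five invariants are not enough

**Proposition A.1.** *No list of $m\le5$ SPIs is complete for all 3D spacetimes.*

We use characteristic sets [17] and Riquier's existence theorem [18, Ch. VIII]. The latter concerns an analytic system that is solved for its leading derivatives in an orderly Riquier ranking and satisfies its integrability conditions. It gives a unique analytic solution for every choice of the parametric derivatives at a point that lies in the domain of the system and defines convergent initial data.

*Proof.* Let $\mathcal K$ be the differential field generated over $\mathbb R$ by six indeterminates $g_{ij}$, with three commuting derivations. Let $\mathcal F$ be the differential subfield generated by $I_1(g),\dots,I_m(g)$. Then $\mathcal K$ has differential transcendence degree at least $6-m\ge1$ over $\mathcal F$.

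Introduce new unknowns $\gamma_{ij}$. The differential polynomials in $\gamma$ over $\mathcal F$ that vanish at $\gamma=g$ form a prime differential ideal. Let $\mathcal A$ be a characteristic set of this ideal for an orderly Riquier ranking. It has the following standard properties.

- It is coherent, and its initials and separants are nonzero at $\gamma=g$.
- The numerators of $I_a(\gamma)-I_a(g)$ reduce to zero modulo $\mathcal A$.
- It has infinitely many parametric derivatives, because the differential transcendence degree is positive.

The first two properties are expressed by finitely many identities and nonvanishing conditions. They persist near the origin when $g$ is replaced by a real analytic Lorentzian metric whose jet there avoids a proper algebraic subset. We may also require three SPIs of $g$ to be functionally independent at the origin. This is a nonempty Zariski open condition, by Section 4.4.

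Near the jet of $g$, the implicit function theorem solves $\mathcal A=0$ for its leading derivatives, and coherence gives the integrability conditions. One solution is $\gamma=g$. Change the value at the origin of a single parametric derivative, of order higher than any that occurs in $\mathcal A$.

Riquier's theorem gives a real analytic Lorentzian metric $g'\ne g$ that solves $\mathcal A=0$ with nonzero initials and separants. Hence $I(g')=I(g)$. If all SPIs agreed, the three independent ones and the inner products of their gradients would force $g'=g$. ∎
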